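\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{{\bowtie}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Congruence lattices and Maltsev conditions]%
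{Congruence lattices of free lattices and idempotent Maltsev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the congruence lattice of a free lattice with at least
$\aleph_2$ generators, in any non-distributive variety, is not the
congruence lattice of an algebra in a congruence $n$-permutable
variety, for any $n$. We also show that some distributive algebraic
lattice with $\aleph_2$ compact elements is not the congruence lattice
of any algebra in a congruence-distributive variety, or indeed in any
variety with a nontrivial congruence identity. This solves the
congruence lattice problem for majority algebras in the negative. On
the other hand, every distributive algebraic lattice is the congruence
lattice of an algebra with a semilattice operation. Hence an idempotent
Maltsev condition is compatible with the representation of all
distributive algebraic lattices exactly when it holds in semilattices.
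\end{abstract}

\maketitle

\section*{Introduction}

The Congruence Lattice Problem asked whether every distributive
algebraic lattice is the congruence lattice of a lattice. An important
step towards its solution was the theorem of Plo\v s\v cica, T\r uma,
and Wehrung \cite{PTW}: if $F$ is a free lattice with at least
$\aleph_2$ generators in a non-distributive variety, then $\Con F$ is
not the congruence lattice of a sectionally complemented lattice. This
was extended to lattices with almost permutable congruences in
\cite{TW01}, and to arbitrary algebras with almost permutable
congruences by R\r u\v zi\v cka, T\r uma, and Wehrung \cite{RTW}.
Wehrung \cite{We07} then solved the problem itself in the negative, and
R\r u\v zi\v cka \cite{Ru08} reduced the counterexample to the optimal
size $\aleph_2$. Their method applies to algebras that carry a
compatible join-semilattice operation with a largest element.
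Plo\v s\v cica \cite{Pl08} developed it to show that $\Con F$ is not
the congruence lattice of a lattice with $n$-permutable congruences,
for any $n$ (see also \cite{Gi}).

These results all need either (almost) permutability or a semilattice
operation. In particular, they leave open the question, recorded in
\cite{RTW}, whether every distributive algebraic lattice is the
congruence lattice of an algebra in some congruence-distributive
variety. The case of majority algebras is studied, and left open, in
\cite{Pl20}. For varieties with a nontrivial congruence identity, an
obstruction was known for diagrams of semilattices \cite{TW06}.

In this paper we remove both hypotheses. We first prove
(Corollary~\ref{C:Free}) that \emph{$\Con F$ is not the congruence
lattice of any algebra in a congruence $n$-permutable variety, for any
$n$}. In fact, we determine all the sets of linear identities that
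idempotent terms of an algebra with congruence lattice $\Con F$ can
satisfy. Since $F$ is itself a lattice, no theorem about $\Con F$ can
exclude congruence-distributivity. For this we turn to the lattice used
in \cite{We07}, and we prove (Corollary~\ref{C:CD}) that \emph{it is
not the congruence lattice of any algebra in a variety with a
nontrivial congruence identity}. Finally (Theorem~\ref{T:Pos}),
\emph{every distributive algebraic lattice is the congruence lattice of
an algebra with a semilattice operation}. The last two results decide
the representation problem for every idempotent Maltsev condition
(Corollary~\ref{C:Dich}). The bound $\aleph_2$ is optimal in both
negative results.

Here is the plan of the proofs. We join elements by alternating paths
with respect to $\aleph_2$ independent decompositions of the largest
congruence. The argument of \cite{PTW,RTW}, based on Kuratowski's free
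set theorem, says that such paths cannot have length two. We show that
certain identities make it possible to \emph{shorten} paths, and thus
force certain binary terms to be nilpotent. The nilpotent terms then
define a map, preserving linear identities, from the idempotent terms
of the algebra to those of the two-element lattice. For Wehrung's
lattice, a second shortening procedure shows that this map takes its
values in the two-element semilattice. That procedure is modelled on
the erosion method of \cite{We07}, with the first procedure taking the
place of associativity.

\section*{Notation and terminology}

The least and largest congruences of an algebra $A$ are $\zero$ and
$\one$. We write $\Theta(s,t)$ for the least congruence that identifies
the elements, or finite tuples, $s$ and $t$. The ideal lattice of a
$(\vee,0)$-semilattice $S$ is $\Id S$. We identify $n$ with
$\{0,\dots,n-1\}$.

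A \emph{term} of $A$ always means an \emph{idempotent} term operation,
and a \emph{subalgebra} is a nonempty subset closed under these terms.
Congruences, however, are those of the whole algebra $A$. A
\emph{polynomial map} of a subalgebra $B$ is a map between finite
powers of $B$ whose coordinates are terms with parameters from $B$.
Terms and binary relations are applied to tuples coordinatewise.

An identity is \emph{linear} if each side contains at most one
occurrence of an operation symbol. An algebra \emph{realizes} a set of
identities if the symbols can be interpreted by its (idempotent) terms
so that the identities hold.

A set is \emph{small} if it has at most $\aleph_1$ elements. We use
Kuratowski's theorem \cite{Ku} in this form: if a finite subset of
$\omega_2$ is assigned to each two-element subset of $\omega_2$, then
there is a three-element set none of whose elements belongs to the set
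assigned to the other two.

\section{Paths; null terms}\label{S:Paths}

In this section we fix an algebra $A$, a set $X$ with
$|X|\geq\aleph_2$, and congruences $\ba_i^0,\ba_i^1$ of $A$ with
$\ba_i^0\vee\ba_i^1=\one$, for $i\in X$. For finite $J\subseteq X$ put
$\ba_J^\eps=\bigvee_{i\in J}\ba_i^\eps$. These upper indices are read
modulo $2$.

\begin{definition}
Let $C$ be a finite power of a subalgebra, let $\theta\in\Con A$, and
let $d\geq1$. A \emph{$\theta$-path of length $d$ over $J$} is a
sequence $z_0,\dots,z_d$ in $C$ such that, for some $\eps<2$ (its
\emph{parity}),
\[
z_r\equiv z_{r+1}\pmod{\theta\vee\ba_J^{\eps+r}}
\quad\text{for all }r<d.
\]
Say that $s$ is \emph{$d$-linked} to $t$ modulo $\theta$ (in $C$) if,
for every small $K\subseteq X$, there is a $\theta$-path of length $d$
from $s$ to $t$ over a finite set disjoint from $K$. Say that $\theta$
is \emph{tight} if any two elements of $A$ that are $2$-linked modulo
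$\theta$ are congruent modulo $\theta$.
\end{definition}

A path over $J$ is a path over every larger set. Polynomial maps send
paths to paths, and the ends of a $\theta$-path may be replaced by
$\theta$-congruent elements. Moreover, $s$ is $d$-linked to $t$ if and
only if there are such paths over pairwise disjoint finite sets
$J_\xi$, for $\xi<\omega_2$. These sets can be taken disjoint from any
given small set, and the paths can be taken of the same parity.
Tightness passes from elements to tuples.

\begin{lemma}\label{L:Short}
Let $z_0,\dots,z_d$ be a $\theta$-path over $J$ in $C$, with $d\geq3$,
and let $H\colon C^2\to C$ be a polynomial map. Then there is a
$\theta$-path of length $d-1$ over $J$ from $H(z_0,z_d)$ to
$H(z_{d-1},z_{d-1})$.
\end{lemma}

\begin{proof}
Take $H(z_r,z_d)$ for $r\leq d-3$, followed by $H(z_{d-2},z_{d-1})$ and
$H(z_{d-1},z_{d-1})$. This is a path because the steps from $z_{d-3}$
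to $z_{d-2}$ and from $z_{d-1}$ to $z_d$ use the same congruence.
\end{proof}

Let $q$ be a binary term and $B$ a subalgebra. For a subalgebra $T$ of
$B^2$ containing the diagonal, let $q[T]$ be the subalgebra of $B^2$
generated by all pairs $(q(s,t),t)$ with $(s,t)\in T$. It contains the
diagonal, so it is preserved by the polynomial maps of $B$. We write
$q^m[T]$ for the $m$-th iterate. Note that $q[T]\subseteq T$.

\begin{definition}
The term $q$ is \emph{nilpotent on $B$} if $q^m[B^2]$ is the diagonal
for some $m$. It is \emph{null} if $A$ is the union of an increasing
sequence of subalgebras on each of which $q$ is nilpotent.
\end{definition}

\begin{lemma}\label{L:Code}
The relation $q^m[B^2]$ is the diagonal if and only if the following
holds: for every $p\geq1$, every polynomial map $G\colon B^p\to B^p$,
and every fixed point $y$ of $G$, the map $Q(s)=G(q(s,y))$ satisfies
$Q^m(x)=y$ for all $x\in B^p$.
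\end{lemma}

\begin{proof}
By induction, $(Q^l(x),y)\in q^l[B^2]$ for all $l$. This proves one
direction.

Conversely, let $(x_m,y_m)\in q^m[B^2]$. Going downwards, we find
tuples $x_l,y_l$ with $(x_l,y_l)\in q^l[B^2]$, for $l<m$, and
polynomial maps $g_l$ such that $x_{l+1}=g_l(q(x_l,y_l))$ and
$y_{l+1}=g_l(y_l)$. Put
\begin{gather*}
x=(x_0,y_1,\dots,y_m),\qquad y=(y_0,y_1,\dots,y_m),\\
G(s_0,\dots,s_m)=(y_0,g_0(s_0),\dots,g_{m-1}(s_{m-1})).
\end{gather*}
Then $G(y)=y$, and the block of index $l$ of $Q^l(x)$ is $x_l$. Hence
$Q^m(x)=y$ implies $x_m=y_m$.
\end{proof}

\begin{lemma}\label{L:Cover}
Let $B_1\subseteq B_2\subseteq\cdots$ be subalgebras with union $A$.
There are subalgebras $B'_1\subseteq B'_2\subseteq\cdots$ with union
$A$ such that $B'_n\subseteq B_n$ and, for all $n$ and $p$, any two
elements of $(B'_n)^p$ are $(2n+1)$-linked modulo $\zero$ in $(B_n)^p$.
\end{lemma}

\begin{proof}
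Fix $o\in B_1$. Let $B'_n$ consist of all $s\in B_n$ such that, for
every small $K$, there is a $\zero$-path in $B_n$ from $s$ to $o$, of
length $n$ and parity $0$, over a set disjoint from $K$. These sets
increase with $n$. Finitely many such paths can be regarded as paths
over the same set. As terms are idempotent, it follows that $B'_n$ is a
subalgebra. Two tuples from $B'_n$ are joined by going to
$(o,\dots,o)$, repeating that tuple once, and following the second path
backwards.

Suppose that some $s$ lies in no $B'_n$. For each $n$ with $s\in B_n$
choose a small set $K_n$ witnessing this, and pick $i\in X$ outside all
the $K_n$. Since $\ba_i^0\vee\ba_i^1=\one$, there is a $\zero$-path of
parity $0$ over $\{i\}$ from $s$ to $o$. For large $n$ it lies in $B_n$
and can be prolonged to length $n$, a contradiction.
\end{proof}

\begin{proposition}\label{P:Down}
Suppose that $\zero$ is tight, and let $h$ be a ternary term. If
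$q(s,t)=h(s,s,t)$ is null, then so is $q'(s,t)=h(s,t,t)$.
\end{proposition}

\begin{proof}
Let $(B_n)$ witness that $q$ is null, and let $(B'_n)$ be as in
Lemma~\ref{L:Cover}. Fix $n$, and choose $m\geq1$ such that
$q^m[B_n^2]$ is the diagonal. Let $G$ be a polynomial map of $B_n$ from
$C=(B_n)^p$ to itself, with a fixed point $y$. Put $Q(s)=G(q(s,y))$ and
$Q'(s)=G(q'(s,y))$, and define
\[
H_0(s,s')=s,\qquad
H_{l+1}(s,s')=G\bigl(h(H_l(s,s'),Q^l(s'),y)\bigr).
\]
By induction, $H_l(s,s)=Q^l(s)$ and $H_l(s,y)=(Q')^l(s)$. In
particular, $H_m(s,s)=y$ for all $s\in C$.

By Lemma~\ref{L:Short}, if $x$ is $d$-linked to $y$ modulo $\zero$ and
$d\geq3$, then $(Q')^m(x)=H_m(x,y)$ is $(d-1)$-linked to $y$. Iterating
and using tightness, we get $(Q')^{(2n-1)m}(x)=y$ whenever
$x,y\in(B'_n)^p$. Every polynomial map of $B'_n$ extends to one of
$B_n$. Thus $q'$ is nilpotent on $B'_n$, by Lemma~\ref{L:Code}.
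\end{proof}

For an $n$-ary term $f$ and $U\subseteq n$, let $f_U(s,t)$ be obtained
by putting $s$ in the places belonging to $U$ and $t$ in the other
places. Let $\chi_U$ be the characteristic function of $U$, and define
$f^*\colon\{0,1\}^n\to\{0,1\}$ by
\begin{equation}\label{E:Star}
f^*(\chi_U)=0\quad\Longleftrightarrow\quad f_U\text{ is null}.
\end{equation}
Suppose that $|A|>1$. Then the binary term $t$ is null, while the
binary term $s$ is not. So $f^*$ is idempotent, and $f\mapsto f^*$
preserves projections. It also commutes with permuting, identifying,
and adding variables. Hence \emph{it preserves linear identities}.

\begin{corollary}\label{C:Mono}
If $|A|>1$ and $\zero$ is tight, then every $f^*$ is order-preserving.
Hence every set of linear identities realized in $A$ is realized in the
two-element lattice.
\end{corollary}

\begin{proof}
For $V\subseteq U$, apply Proposition~\ref{P:Down} to the term obtained
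from $f$ by putting three variables in the places of $V$,
$U\setminus V$, and $n\setminus U$, respectively. The idempotent
order-preserving operations on $\{0,1\}$ are exactly the lattice terms.
\end{proof}

To prove tightness we use the following configuration. It is the one
behind the uniform refinement properties of \cite{PTW,RTW}.

\begin{lemma}\label{L:Triple}
Suppose that a finite set $\supp\bc\subseteq X$ is attached to each
compact congruence $\bc$. Let $s,t\in A$ be $2$-linked modulo $\theta$,
and let $K\subseteq X$ be finite. Then there are pairwise disjoint
finite sets $J_0,J_1,J_2\subseteq X\setminus K$ and compact congruences
$\bc_0,\bc_1,\bc_2$ such that, whenever $\{k,l,n\}=\{0,1,2\}$ and
$\eps<2$,
\begin{gather}
J_k\cap\supp\bc_k=\varnothing,\qquad
\bc_k\subseteq\theta\vee\ba_{J_l}^\eps\vee\ba_{J_n}^\eps,\label{E:T1}\\
\bc_1\subseteq\bc_0\vee\bc_2,\qquad
\Theta(s,t)\subseteq\theta\vee\ba_{J_0}^0\vee\ba_{J_2}^1\vee\bc_1.
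\label{E:T2}
\end{gather}
\end{lemma}

\begin{proof}
After exchanging $s$ and $t$ if necessary, there are pairwise disjoint
finite $J_\xi\subseteq X\setminus K$ and $\theta$-paths $s,m_\xi,t$ of
parity $0$ over $J_\xi$, for $\xi<\omega_2$. Assign to $\{\xi,\eta\}$
the finite set of all $\zeta$ such that $J_\zeta$ meets
$\supp\Theta(m_\xi,m_\eta)$. Name $0,1,2$ the three indices given by
Kuratowski's theorem, and put $\bc_k=\Theta(m_l,m_n)$.
\end{proof}

\section{Free lattices and the two-element lattice}\label{S:Free}

Let $\V$ be a non-distributive variety of lattices, and let
$|X|\geq\aleph_2$. Denote by $E=E_\V(X)$ the bounded lattice in $\V$
freely generated by elements $x_i\leq y_i$, for $i\in X$. For
$Y\subseteq X$, let $E(Y)$ be the bounded sublattice generated by the
$x_i,y_i$ with $i\in Y$. Following \cite{PTW}, put
\[
\ba_i^0=\Theta(0,x_i)\vee\Theta(y_i,1),\qquad
\ba_i^1=\Theta(x_i,y_i).
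\]
Let $\kappa$ be the intersection of the kernels of all bounded
homomorphisms from $E$ to the two-element lattice $\two$. Then
$\kappa\neq\one$. For each compact congruence $\bc$ of $E$ choose a
finite set $\supp\bc$ such that $\bc$ is generated by pairs of elements
of $E(\supp\bc)$.

Let $A$ be an algebra with $\Con A\cong\Con E$, and identify these two
lattices. The next lemma is a version, modulo $\kappa$, of the argument
of \cite{PTW,RTW}, and it uses their decorations of $M_3$ and $N_5$.

\begin{lemma}\label{L:Kappa}
The congruence $\kappa$ of $A$ is tight.
\end{lemma}

\begin{proof}
Let $s,t\in A$ be $2$-linked modulo $\kappa$, and let
$\chi\colon E\to\two$ be a bounded homomorphism. We must prove that
$\Theta(s,t)\subseteq\ker\chi$. Apply Lemma~\ref{L:Triple} with
$K=\supp\Theta(s,t)$.

The variety $\V$ contains a lattice $M\in\{M_3,N_5\}$. In $M$ there are
elements $e_0\nleq e_2$ with a common complement $e_1$. Let
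$\rho\colon E\to M$ be the bounded homomorphism that sends $(x_i,y_i)$
to
\[
(0,e_0)\text{ if }i\in J_0,\qquad
(e_1,1)\text{ if }i\in J_1,\qquad
(0,e_2)\text{ if }i\in J_2,
\]
and to $(\chi(x_i),\chi(y_i))\in\{0,1\}^2$ for all other $i$.

Let $k\in\{0,2\}$. Then $\rho$ maps $E(X\setminus J_k)$ into the
Boolean lattice $\{0,e_1,e_{2-k},1\}$. Let $\psi$ be one of the two
homomorphisms of this lattice onto $\two$. Either $\psi$ sends both
$(e_1,1)$ and $(0,e_{2-k})$ to $(0,1)$, or it sends both to pairs with
equal entries. Extend $\psi\rho$ from $E(X\setminus J_k)$ to $E$ by
sending the remaining generators to $0$. The kernel of the extension
contains $\kappa\vee\ba_{J_1}^\eps\vee\ba_{J_{2-k}}^\eps$ for some
$\eps$, so it contains $\bc_k$, by \eqref{E:T1}. Thus the generating
pairs of $\bc_k$, which lie in $E(X\setminus J_k)$, are identified by
$\psi\rho$ for both choices of $\psi$. Therefore
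$\bc_k\subseteq\ker\rho$. By \eqref{E:T2}, also
$\bc_1\subseteq\ker\rho$.

The bounded sublattice of $M$ generated by $e_0$ and $e_2$ is
distributive, so it has a homomorphism $\psi$ onto $\two$ with
$\psi(e_0)=1$ and $\psi(e_2)=0$. Extend $\psi\rho$ from
$E(X\setminus J_1)$ to $\chi'\colon E\to\two$ as before. The kernel of
$\chi'$ contains $\kappa$, $\ba_{J_0}^0$, $\ba_{J_2}^1$, and $\bc_1$.
By \eqref{E:T2} it contains $\Theta(s,t)$. Since $\chi'$ and $\chi$
agree on $E(K)$, we are done.
\end{proof}

\begin{remark}
If $A$ had almost permutable congruences, that is,
$\alpha\vee\beta=(\alpha\circ\beta)\cup(\beta\circ\alpha)$ for all
$\alpha,\beta$, then any two elements would be $2$-linked. So
Lemma~\ref{L:Kappa} contains the non-representability theorem of
\cite{RTW}.
\end{remark}

The quotient $A/\kappa$ is nontrivial, and its zero congruence is tight
with respect to the congruences $(\kappa\vee\ba_i^\eps)/\kappa$. It
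realizes every set of identities that $A$ realizes. Thus
Corollary~\ref{C:Mono} gives our first theorem.

\begin{theorem}\label{T:Free}
Let $\V$ be a non-distributive variety of lattices, let
$|X|\geq\aleph_2$, and let $A$ be an algebra with
$\Con A\cong\Con E_\V(X)$. Then every set of linear identities realized
in $A$ is realized in the two-element lattice.\qed
\end{theorem}

\section{Amalgamation in the free distributive semilattice}
\label{S:Amalg}

We now recall the semilattice of Plo\v s\v cica and T\r uma
\cite{PlTu}, denoted by $\mathcal{G}(X)$ in \cite{We07}. Let
$|X|\geq\aleph_2$. Let $D_0$ be the $(\vee,0)$-semilattice with
generators $\one,\ba_i^0,\ba_i^1$ and relations
$\ba_i^0\vee\ba_i^1=\one$, for $i\in X$. Obtain $D_{n+1}$ from $D_n$ by
freely adjoining an element $\bt_n(\bu,\bv,\bw)$ for all
$\bu,\bv,\bw\in D_n$ with $\bw\leq\bu\vee\bv$, subject to
\begin{equation}\label{E:Bow}
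\bt_n(\bu,\bv,\bw)\leq\bu,\qquad
\bt_n(\bu,\bv,\bw)\vee\bt_n(\bv,\bu,\bw)=\bw.
\end{equation}
Every homomorphism $\varphi\colon D_n\to\{0,1\}$ extends to $D_{n+1}$
by the rule
\begin{equation}\label{E:Ext}
\varphi(\bt_n(\bu,\bv,\bw))=\varphi(\bu)\wedge\varphi(\bw).
\end{equation}
Hence $D_n$ embeds into $D_{n+1}$. The union $D=D(X)$ is a distributive
semilattice of cardinality $|X|$, with largest element $\one\neq\zero$.

For $Y\subseteq X$, let $D_0(Y)$ be generated by $\one$ and the
$\ba_i^\eps$ with $i\in Y$. Let $D_{n+1}(Y)$ be generated by $D_n(Y)$
and the $\bt_n(\bu,\bv,\bw)$ with $\bu,\bv,\bw\in D_n(Y)$, and let
$D(Y)$ be the union of the $D_n(Y)$. For each $\bu\in D$ choose a
finite set $\supp\bu$ with $\bu\in D(\supp\bu)$.

For $J\subseteq X$, let $\sigma_J^\eps$ be the endomorphism of $D$ that
sends $\ba_i^\eps$ to $\zero$ and $\ba_i^{\eps+1}$ to $\one$ for
$i\in J$, fixes the other generators of $D_0$, and commutes with every
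$\bt_n$. It fixes $D(X\setminus J)$ pointwise and maps $D_n(Y)$ into
$D_n(Y\setminus J)$. It follows that
$D_n(Y)\cap D_n(Z)=D_n(Y\cap Z)$ and $D(Y)\cap D(Z)=D(Y\cap Z)$.

\begin{lemma}\label{L:Amalg}
Let $X_k\subseteq X$ and let $I_k$ be an ideal of $D(X_k)$, for $k<3$.
Suppose that $I_k$ and $I_l$ have the same intersection with
$D(X_k\cap X_l)$, for all $k,l$. Then there is an ideal $I$ of $D$ with
$I\cap D(X_k)=I_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $\varphi_k\colon D(X_k)\to\{0,1\}$ be the homomorphism that
vanishes exactly on $I_k$. By induction on $n$, we define a
homomorphism $\varphi$ on $D_n$ that agrees with $\varphi_k$ on
$D_n(X_k)$ for each $k$.

On the generators of $D_0$, use the $\varphi_k$ where they are defined,
and use their common value at $\one$ elsewhere. On
$\bt_n(\bu,\bv,\bw)$, use $\varphi_k$ if $\bu,\bv,\bw\in D_n(X_k)$ for
some $k$. This does not depend on $k$, because
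$D_n(X_k)\cap D_n(X_l)=D_n(X_k\cap X_l)$. If there is no such $k$, use
\eqref{E:Ext}. The triples $(\bu,\bv,\bw)$ and $(\bv,\bu,\bw)$ always
fall in the same case, so \eqref{E:Bow} is preserved. Take
$I=\varphi^{-1}\{0\}$.
\end{proof}

Until the end of Section~\ref{S:Erosion}, let $A$ be an algebra with
$\Con A\cong\Id D$. We identify congruences with ideals, and compact
congruences with elements of $D$. The notions of Section~\ref{S:Paths}
then apply.

\begin{definition}
An ideal $P$ of $D$ is \emph{admissible} if there is a finite set
$K_P\subseteq X$ such that $\sigma_{\{i\}}^\eps(P)\subseteq P$ for all
$i\in X\setminus K_P$ and $\eps<2$.
\end{definition}

The zero ideal is admissible. If $P$ is admissible, $J$ is finite and
disjoint from $K_P$, and $\bu\in D(X\setminus J)$, then applying
$\sigma_J^\eps$ gives
\begin{equation}\label{E:Trace}
(P\vee\bu\vee\ba_J^\eps)\cap D(X\setminus J)
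=(P\vee\bu)\cap D(X\setminus J).
\end{equation}

\begin{lemma}\label{L:Tight}
Every admissible ideal $P$ is tight.
\end{lemma}

\begin{proof}
Let $s,t$ be $2$-linked modulo $P$. Apply Lemma~\ref{L:Triple} with
$K=K_P\cup\supp\Theta(s,t)$. Put $X_k=X\setminus J_k$ and
\begin{align*}
I_0&=(P\vee\ba_{J_1}^0\vee\ba_{J_2}^0)\cap
     (P\vee\ba_{J_1}^1\vee\ba_{J_2}^1)\cap D(X_0),\\
I_1&=(P\vee\ba_{J_0}^0\vee\ba_{J_2}^1)\cap
     (P\vee\ba_{J_0}^1\vee\ba_{J_2}^0)\cap D(X_1),\\
I_2&=(P\vee\ba_{J_0}^0\vee\ba_{J_1}^0)\cap
     (P\vee\ba_{J_0}^1\vee\ba_{J_1}^1)\cap D(X_2).
\end{align*}
If $\{k,l,n\}=\{0,1,2\}$, then by \eqref{E:Trace} both $I_k$ and $I_l$
meet $D(X_k\cap X_l)$ in
\[
(P\vee\ba_{J_n}^0)\cap(P\vee\ba_{J_n}^1)\cap D(X_k\cap X_l).
\]
Let $I$ be given by Lemma~\ref{L:Amalg}. By \eqref{E:T1},
$\bc_0,\bc_2\in I$. So \eqref{E:T2} gives $\bc_1\in I\cap D(X_1)=I_1$,
and then $\Theta(s,t)\in P\vee\ba_{J_0}^0\vee\ba_{J_2}^1$. Two
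applications of \eqref{E:Trace} yield $\Theta(s,t)\in P$.
\end{proof}

The next lemma is a relative form of the Evaporation Lemma of
\cite{We07}.

\begin{lemma}\label{L:Evap}
Let $P$ be admissible, let $J_0,J_1,J$ be pairwise disjoint finite
subsets of $X\setminus K_P$, and let $\delta<2$. For $\eps<2$ put
\[
I_\eps=(P\vee\ba_J^\eps)\cap(P\vee\ba_{J_\eps}^\delta)\cap
D(X\setminus J_{1-\eps}).
\]
Then the ideal $P'$ of $D$ generated by $I_0\cup I_1$ is admissible,
and $P'\cap D(X\setminus J)\subseteq P$.
\end{lemma}

\begin{proof}
For $i\notin K_P\cup J_0\cup J_1\cup J$, the maps $\sigma_{\{i\}}^0$
and $\sigma_{\{i\}}^1$ preserve $I_0$ and $I_1$. So $P'$ is admissible.
By \eqref{E:Trace}, $I_\eps$ agrees with $P$ on
$D(X\setminus(J_0\cup J_1))$ and on $D(X\setminus(J_{1-\eps}\cup J))$.
Now apply Lemma~\ref{L:Amalg} to $I_0$, $I_1$, and
$I_2=P\cap D(X\setminus J)$.
\end{proof}

\section{Erosion without a semilattice operation}\label{S:Erosion}

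We want to show that the sets $U$ for which $f_U$ is null are closed
under unions. The main step is the following lemma. In it, the map
$(s,w)\mapsto F(s,w,y)$ plays the part of a join with largest element
$y$.

\begin{lemma}\label{L:Erosion}
Let $C$ be a finite power of a subalgebra $B$, let $P$ be admissible,
and let $x$ be $d$-linked to $y$ modulo $P$ in $C$, with $d\geq3$. Let
$O$ be the set of images of $x$ under the polynomial maps $C\to C$ that
fix $y$. Let $F\colon C^3\to C$ and $\Gamma\colon C\to C$ be polynomial
maps, and put $R(s)=F(s,s,y)$. Suppose that
\begin{itemize}
\item[\rm(F1)] $\Gamma(y)=y$, and $F(s,w,s)=\Gamma(s)$ for all
$s,w\in C$;
\item[\rm(F2)] $F(s,y,y)\equiv y\pmod P$ for all $s\in O$;
\item[\rm(F3)] $R(s)\equiv y\pmod{P'}$ whenever $P'$ is admissible and
$s$ is $(d-1)$-linked to $y$ modulo $P'$ in $C$.
\end{itemize}
Then $R^{3d+4}(x)\equiv y\pmod P$.
\end{lemma}

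\begin{proof}
Note that $R(y)=y$. Define
\[
f_l(s,w)=F(s,R^l(w),y),\qquad u_1(z)=f_0(x,z),\qquad
u_{l+1}(z)=f_l(u_l(z),x).
\]
By (F1), the maps $\Gamma$ and $f_l(\cdot,w)$ fix $y$, so they preserve
$O$. Thus $u_l(z)\in O$ for all $z$. Moreover $u_l(x)=R^l(x)$, and (F2)
gives
\begin{equation}\label{E:Abs}
u_l(y)\equiv y\quad\text{and}\quad f_l(s,y)\equiv y\pmod P,
\qquad\text{for }s\in O.
\end{equation}
Put $N=d+2$. Given $w_0,w_1\in C$, let
\[
\varphi_k=f_{N+k}(\cdot,w_{k\bmod2}),\qquad
\psi_k=\varphi_{d-1}\circ\dots\circ\varphi_k,\qquad
\psi_d=\mathrm{id},
\]
and put $T(w_0,w_1)=R^{d+1}\psi_0R^N(x)$. Then $T$ is a polynomial map,
and $T(x,x)=R^{3d+3}(x)$.

Let $K\subseteq X$ be small. Choose pairwise disjoint finite sets
$J_\xi$, for $\xi<\omega_2$, that avoid $K\cup K_P$, together with
$P$-paths $x=z_0^\xi,\dots,z_d^\xi=y$ over $J_\xi$ of a common parity.
By the symmetry between the $\ba_i^0$ and the $\ba_i^1$, we may assume
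that this parity is $0$. Put $v^\xi=z_{d-1}^\xi$. It suffices to find
$\xi_0,\xi_1$ such that
\begin{equation}\label{E:Goal}
T(v^{\xi_0},v^{\xi_1})\equiv y\pmod P.
\end{equation}
Indeed, the elements $T(z_r^{\xi_0},z_r^{\xi_1})$, for $r\leq d-1$,
form a $P$-path over $J_{\xi_0}\cup J_{\xi_1}$. As $K$ is arbitrary,
$R^{3d+3}(x)$ is then $(d-1)$-linked to $y$, and (F3) concludes the
proof.

\smallskip\noindent\textbf{Step 1: the choice of indices.}
For $k\leq d$ and $\eta<\omega_2$, put
\[
l(k)=d+1-k,\qquad
t_k^\eta(z)=\Gamma^{2k}f_{l(k)}(u_{l(k)}(z),v^\eta).
\]
All values of $t_k^\eta$ lie in $O$. For $k<d$ and
$\xi,\iota,\eta<\omega_2$, put
\[
\bc_k(\xi,\iota,\eta)=\Theta\bigl(
f_{N+k}(t_k^\eta(z_k^\iota),v^\xi),\,
f_{N+k}(t_k^\eta(z_{k+1}^\iota),v^\xi)\bigr).
\]
We have $z_k^\iota\equiv z_{k+1}^\iota$ modulo $P\vee\ba_{J_\iota}^k$,
and $v^\xi\equiv y$ modulo $P\vee\ba_{J_\xi}^{d-1}$. Together with
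\eqref{E:Abs}, this gives
\begin{equation}\label{E:Orth}
\bc_k(\xi,\iota,\eta)\in
(P\vee\ba_{J_\iota}^k)\cap(P\vee\ba_{J_\xi}^{d-1}).
\end{equation}
By compactness and \eqref{E:Abs}, there is $\bp(\iota,\eta)\in P$ such
that $z_0^\eta,\dots,z_d^\eta$ is a $\bp(\iota,\eta)$-path over
$J_\eta$ and
\begin{equation}\label{E:Fin}
u_1(y)\equiv y,\qquad f_{l(k)}(u_{l(k)}(z_k^\iota),y)\equiv y
\pmod{\bp(\iota,\eta)},\quad\text{for }k\leq d.
\end{equation}

Let $\Sigma(\xi,\iota,\eta)$ be the finite set of all $\zeta$ such that
$J_\zeta$ meets the support of $\bp(\iota,\eta)$ or of some
$\bc_k(\xi,\iota,\eta)$. Let $\Phi(\xi,\iota)$ be the set of all
$\zeta$ that belong to $\Sigma(\xi,\iota,\eta)$ for all $\eta$ outside
a small set. Every countable subset of $\Phi(\xi,\iota)$ is contained
in a single $\Sigma(\xi,\iota,\eta)$, so $\Phi(\xi,\iota)$ is finite.
Let $\Phi'(\xi,\xi')$ be the finite set of all $\zeta$ such that
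$J_\zeta$ meets $\supp\Theta(T(v^\xi,v^{\xi'}),y)$.

Apply Kuratowski's theorem to the union of $\Phi$ and $\Phi'$, taken in
both orders of their arguments. We get distinct $\xi_0,\xi_1,\iota$
such that $\iota\notin\Phi'(\xi_0,\xi_1)$ and both sets
\[
\Lambda_\eps=\{\eta<\omega_2\mid
\xi_{1-\eps}\notin\Sigma(\xi_\eps,\iota,\eta)\}\qquad(\eps<2)
\]
have cardinality $\aleph_2$. Let $P'$ be the ideal that
Lemma~\ref{L:Evap} associates with $P$, the sets $J_{\xi_0}$,
$J_{\xi_1}$, $J_\iota$, and $\delta=(d-1)\bmod2$. By \eqref{E:Orth},
\begin{equation}\label{E:InP}
\bp(\iota,\eta)\in P'\quad\text{and, if }k<d,\quad
\bc_k(\xi_\eps,\iota,\eta)\in P',
\end{equation}
whenever $\eps=k\bmod2$ and $\eta\in\Lambda_\eps$. From now on,
$w_\eps=v^{\xi_\eps}$ and $z_k=z_k^\iota$.

\smallskip\noindent\textbf{Step 2: the descent.}
We prove the following statement by downward induction on $k\leq d$.
\begin{quote}
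$(\ast_k)$ If $H\colon C^2\to C$ is a polynomial map with
$H(s,s)=\Gamma^{2k}(s)$ for all $s\in C$, then
$R^{d-k+1}\psi_kH(u_{l(k)+1}(z_k),y)\equiv y\pmod{P'}$.
\end{quote}
Put $l=l(k)$ and $\eps=k\bmod2$, and let $\eta\in\Lambda_\eps$. We
first show that
\begin{equation}\label{E:Test}
R^{d-k}\psi_k(t_k^\eta(z_k))\equiv y\pmod{P'}.
\end{equation}
If $k=d$, then $z_k=y$ and $l=1$. By \eqref{E:Fin} and \eqref{E:InP},
$t_d^\eta(y)\equiv\Gamma^{2d}f_1(y,v^\eta)=y$, as required. Let $k<d$.
By \eqref{E:InP},
\[
\varphi_k(t_k^\eta(z_k))\equiv\varphi_k(t_k^\eta(z_{k+1}))
=H'(u_l(z_{k+1}),y)\pmod{P'},
\]
where
\[
H'(s,s')=F\bigl(\Gamma^{2k}F(s,R^l(v^\eta),s'),\
R^{N+k}(w_\eps),\ \Gamma^{2k+1}(s')\bigr).
\]
Two applications of (F1) give $H'(s,s)=\Gamma^{2k+2}(s)$. Since
$l=l(k+1)+1$ and $\psi_k=\psi_{k+1}\varphi_k$, statement
$(\ast_{k+1})$ for $H'$ yields \eqref{E:Test}.

Now let $H$ be as in $(\ast_k)$. The elements
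$f_l(u_l(z_k),z_r^\eta)$, for $r\leq d$, form a $P'$-path over
$J_\eta$. It starts at $u_{l+1}(z_k)$, and by \eqref{E:Fin} its last
element is congruent to $y$ modulo $P'$. Its last but one element $e$
satisfies $H(e,e)=\Gamma^{2k}(e)=t_k^\eta(z_k)$. Apply
Lemma~\ref{L:Short} to the map $R^{d-k}\psi_kH$, and use
\eqref{E:Test}. We obtain a $P'$-path of length $d-1$ over $J_\eta$
from $R^{d-k}\psi_kH(u_{l+1}(z_k),y)$ to $y$. This holds for all
$\eta\in\Lambda_\eps$, so these two elements are $(d-1)$-linked modulo
$P'$. As $P'$ is admissible, (F3) gives $(\ast_k)$.

Finally, take $k=0$ and $H(s,s')=s$. As $u_{d+2}(z_0)=R^N(x)$, we get
$T(w_0,w_1)\equiv y$ modulo $P'$. The support of
$\Theta(T(w_0,w_1),y)$ avoids $J_\iota$, so Lemma~\ref{L:Evap} gives
\eqref{E:Goal}.
\end{proof}

\begin{proposition}\label{P:Union}
Let $h$ be a ternary term. If $r(s,t)=h(s,t,t)$ and $r'(s,t)=h(t,s,t)$
are null, then so is $q(s,t)=h(s,s,t)$.
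\end{proposition}

\begin{proof}
Let $B$ be a subalgebra and let $m\geq1$ be such that $r^m[B^2]$ and
$(r')^m[B^2]$ are both the diagonal. Let $G$ be a polynomial map of $B$
from $C=B^p$ to itself, with a fixed point $y$, and put
$Q(s)=G(q(s,y))$. We find numbers $L(d,k)$, for $d\geq2$ and $k\leq m$,
that depend only on $d,k,m$ and have the following property.
\begin{quote}
If $P$ is admissible, $(x,y)\in r^k[B^2]$, and $x$ is $d$-linked to $y$
modulo $P$ in $C$, then $Q^{L(d,k)}(x)\equiv y\pmod P$.
\end{quote}
Since $Q(y)=y$, every larger exponent then works as well. We can take
$L(2,k)=0$, by Lemma~\ref{L:Tight}, and $L(d,m)=0$. We continue by
induction on $d$, and for fixed $d$ by downward induction on $k$. So
let $d\geq3$ and $k<m$, and put
\[
M=\max\{L(d-1,0),L(d,k+1)\},\qquad M'=M+1.
\]
Let $P$ and $x$ be as above, and let $O$ be as in
Lemma~\ref{L:Erosion}.

Define $q_0(s,t)=s$ and $q_{n+1}(s,t)=G(q(q_n(s,t),G^n(t)))$. Then
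$q_n(t,t)=G^n(t)$ and $q_n(s,y)=Q^n(s)$. Put
\[
\hat h(s,w,t)=q_M\bigl(G(h(s,w,t)),G(t)\bigr).
\]
This map has three properties.
\begin{itemize}
\item[(a)] $\hat h(s,s,y)=Q^{M'}(s)$ for all $s\in C$.
\item[(b)] $\hat h(s,y,y)\equiv y\pmod P$ for all $s\in O$. Indeed,
$s'=G(r(s,y))$ is $d$-linked to $y$, we have $(s',y)\in r^{k+1}[B^2]$,
and $\hat h(s,y,y)=Q^M(s')$.
\item[(c)] If $(w,t)\in(r')^n[B^2]$, then
$(\hat h(t,w,t),G^{M'}(t))\in(r')^{n+1}[B^2]$. Indeed, this pair is the
image of $(r'(w,t),t)$ under the polynomial map
$s\mapsto q_M(G(s),G(t))$.
\end{itemize}
Now put $F_0(s,w,t)=w$ and
\[
F_{n+1}(s,w,t)=\hat h\bigl(q_{nM'}(s,t),F_n(s,w,t),G^{nM'}(t)\bigr).
\]
By induction, (a) gives $F_n(s,s,y)=Q^{nM'}(s)$. Since $Q$ preserves
$O$, (b) gives $F_n(s,y,y)\equiv y\pmod P$ for $s\in O$. Finally, (c)
gives $(F_n(t,w,t),G^{nM'}(t))\in(r')^n[B^2]$ for all $t,w\in C$.

Hence $F=F_m$ and $\Gamma=G^{mM'}$ satisfy (F1) and (F2), with
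$R=Q^{mM'}$. Condition (F3) holds because $mM'\geq L(d-1,0)$. By
Lemma~\ref{L:Erosion}, we can take $L(d,k)=mM'(3d+4)$.

To finish, intersect two sequences witnessing that $r$ and $r'$ are
null. After dropping empty members, we get an increasing sequence
$(B_n)$ with union $A$ such that both terms are nilpotent on each
$B_n$. Let $(B'_n)$ be as in Lemma~\ref{L:Cover}. Applying the above to
$B=B_n$ and $P=\zero$, we get $Q^{L(2n+1,0)}(x)=y$ whenever
$x,y\in(B'_n)^p$. The exponent does not depend on $p$, $G$, or $y$. By
Lemma~\ref{L:Code}, $q$ is nilpotent on $B'_n$.
\end{proof}

Let $f$ be an $n$-ary term. By Lemma~\ref{L:Tight} and
Corollary~\ref{C:Mono}, the sets $U\subseteq n$ with $f_U$ null are
closed under subsets. They are also closed under disjoint unions
$U\cup V$: apply Proposition~\ref{P:Union} to the term obtained from
$f$ by putting three variables in the places of $U$, of $V$, and of the
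rest. So they form a proper ideal of subsets of $n$. This means that
the operation $f^*$ of \eqref{E:Star} is the join of a nonempty set of
variables, and we obtain our second theorem.

\begin{theorem}\label{T:Neg}
Let $|X|\geq\aleph_2$, and let $A$ be an algebra with
$\Con A\cong\Id D(X)$. Then every set of linear identities realized in
$A$ is realized in the two-element semilattice.\qed
\end{theorem}

\section{Representation by algebras with a semilattice operation}
\label{S:Pos}

We now show that Theorem~\ref{T:Neg} cannot be strengthened. Fix a
distributive $(\vee,0)$-semilattice $S$. By the lemma of Ershov and
Pudl\'ak \cite[Fact~4]{Pu}, every finite subset of $S$ lies in a finite
distributive $(\vee,0)$-subsemilattice. We argue by induction along a
lower finite family of such subsemilattices, as Wehrung does in his
representation of $S$ by a poset \cite{We08}.

The similarity type consists of a binary symbol $\vee$ and of further
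symbols, which are introduced in $\omega$ stages. We start with a
constant $o$. The other symbols are the quadruples
$f=\langle Z,e,d,\bar b\rangle$, where $Z$ is a closed set of earlier
symbols, $e\in S$, $d\in T(Z)$, and $\bar b$ is a finite, possibly
empty, tuple from $T(Z)$. The arity of $f$ is the length of $\bar b$.
Here a finite set $Y$ of symbols other than $\vee$ is \emph{closed} if
$o\in Y$ and $Z\subseteq Y$ for every $\langle Z,e,d,\bar b\rangle\in Y$.
Further, $T(Y)$ is the algebra of variable-free words in the symbols of
$Y\cup\{\vee\}$. Finite unions and intersections of closed sets are
closed. Let $T$ be the union of the $T(Y)$.

For closed $Y$, define $g_Y\colon T\to T(Y)$ by
\[
g_Y(f(\bar u))=\begin{cases}
f(g_Y(\bar u))&\text{if }f\in Y\cup\{\vee\},\\
g_Y(d)&\text{if }f=\langle Z,e,d,\bar b\rangle\notin Y.
\end{cases}
\]
The recursion is on the latest stage of a symbol in the word, and then
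on length. The map $g_Y$ is the identity on $T(Y)$, and it agrees with
$g_{Y\cap Z}$ on $T(Z)$ for every closed $Z$.

Call a congruence of $T(W)$ \emph{good} if $\vee$ is a semilattice
operation modulo that congruence and, for all closed $Y\subseteq W$ and
$z\in T(Y)$,
\begin{itemize}
\item[(G1)] $u\equiv z$ implies $u\equiv g_Y(u)$;
\item[(G2)] if $f\in Y\cup\{\vee\}$, then $f(\bar u)\equiv z$ implies
$\bar u\equiv g_Y(\bar u)$.
\end{itemize}
Any intersection of good congruences is good.

By induction on $|W|$, choose finite distributive
$(\vee,0)$-subsemilattices $S_W$ of $S$, increasing with $W$, such that
$e\in S_W$ whenever $\langle Z,e,d,\bar b\rangle\in W$. By the same
induction we construct good congruences $\theta_W(I)$ of $T(W)$, for
$I\in\Id S_W$, such that
\begin{itemize}
\item[(C1)] $I\mapsto\theta_W(I)$ preserves intersections, including
the empty one;
\item[(C2)] $\theta_W(I)$ restricts to $\theta_Y(I\cap S_Y)$ on $T(Y)$,
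for closed $Y\subseteq W$.
\end{itemize}
For $W=\{o\}$, take the full relation for every $I$.

Let $W\neq\{o\}$, and call the closed proper subsets of $W$ its
\emph{faces}. Fix a prime ideal $P$ of the finite distributive lattice
$S_W$. For each face $Y$ put $M_Y=T(Y)/\theta_Y(P\cap S_Y)$. By (C2),
$M_{Y'}$ embeds into $M_Y$ when $Y'\subseteq Y$. By (G1), the images of
$M_{Y'}$ and $M_{Y''}$ in $M_Y$ intersect in the image of
$M_{Y'\cap Y''}$. So each element comes from a least face, and we may
regard the $M_Y$ as subsets of one set, with
$M_Y\cap M_{Y'}=M_{Y\cap Y'}$.

Let $M$ consist of all the $M_Y$ and a new element $\infty$. A symbol
$f=\langle Z,e,d,\bar b\rangle\in W$ belongs to a face unless
$W=Z\cup\{f\}$. In the latter case we call $f$ \emph{new}. The
operations of $W\cup\{\vee\}$ are defined on $M$ as follows.
\begin{itemize}
\item If $f\in Y\cup\{\vee\}$ and $\bar u$ is a tuple from $M_Y$, for a
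face $Y$, then $f(\bar u)$ is computed in $M_Y$. This does not depend
on $Y$.
\item If $f=\langle Z,e,d,\bar b\rangle$ is new and $e\in P$, then $f$
sends the image of $\bar b$ in $M_Z$ to the image of $d$.
\item All other values are $\infty$.
\end{itemize}
Let $h_P\colon T(W)\to M$ be the evaluation map. For each face $Y$, it
extends the quotient map $T(Y)\to M_Y$.

\begin{lemma}\label{L:Good}
The kernel of $h_P$ is good.
\end{lemma}

\begin{proof}
First, for every face $Y$ and every tuple $\bar u$ from $M$,
\begin{equation}\label{E:Back}
f\in Y\cup\{\vee\}\text{ and }f(\bar u)\in M_Y
\quad\Longrightarrow\quad\bar u\text{ is a tuple from }M_Y.
\end{equation}
Indeed, $f(\bar u)$ is computed in some face $Y'$ and lies in
$M_{Y\cap Y'}$, so (G2) for $T(Y')$ applies. It follows that
$(u\vee v)\vee w=\infty=u\vee(v\vee w)$ unless $u,v,w$ lie in a common
$M_Y$. Hence $\vee$ is a semilattice operation on $M$.

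Conditions (G1) and (G2) are trivial for $Y=W$. Let $Y$ be a face. By
\eqref{E:Back}, it suffices to show that $h_P(u)\in M_Y$ implies
$h_P(u)=h_P(g_Y(u))$. We use induction on the length of $u=f(\bar u)$.
If $f\in Y\cup\{\vee\}$, apply \eqref{E:Back} and the induction
hypothesis.

Otherwise, let $f=\langle Z,e,d,\bar b\rangle$, so that
$g_Y(u)=g_Y(d)$. Since $h_P(u)\neq\infty$, there are a face $Y'$ and a
word $u'\in T(Y')$ with $h_P(u')=h_P(u)$ and $g_Y(u')=g_Y(d)$. Namely,
$u'=d$ if $f$ is new, and otherwise $u'=f(\bar u')$ for a tuple
$\bar u'$ from the face in which $h_P(u)$ is computed. Now
$h_P(u')\in M_{Y\cap Y'}$, so (G1) for $T(Y')$ gives
$h_P(u')=h_P(g_{Y\cap Y'}(u'))=h_P(g_Y(u))$.
\end{proof}

Define $\theta_W(I)$ as the intersection of the kernels of the $h_P$,
over all prime ideals $P\supseteq I$. This congruence is good. A prime
ideal that contains $I\cap I'$ contains $I$ or $I'$, whence (C1). Every
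ideal of $S_W$ is the intersection of the prime ideals containing it,
so (C2) follows from (C1) for the faces. This completes the induction.

By (C1), for $u,v\in T(W)$ there is a unique $\delta(u,v)\in S_W$ such
that, for all $I\in\Id S_W$, we have $(u,v)\in\theta_W(I)$ if and only
if $\delta(u,v)\in I$. By (C2), it does not depend on $W$. Therefore
\[
\theta(I)=\{(u,v)\in T^2\mid\delta(u,v)\in I\}
\]
is a congruence of $T$, for every $I\in\Id S$.

\begin{lemma}
The map $\theta$ is an isomorphism from $\Id S$ onto the lattice of
congruences of $T$ that contain $\theta(\{0\})$.
\end{lemma}

\begin{proof}
For $e\in S$, consider the constant
$f=\langle\{o\},e,o,\varnothing\rangle$ and $W=\{o,f\}$. We have
$h_P(f)=h_P(o)$ if and only if $e\in P$. So $\delta(f,o)=e$, and
$\theta$ is an order-embedding.

Let $\psi\supseteq\theta(\{0\})$ be a congruence, and let $I$ be the
ideal generated by the $\delta(a,b)$ with $(a,b)\in\psi$. Then
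$\psi\subseteq\theta(I)$. Conversely, let
$\delta(c,d)\leq\bigvee_{i<n}\delta(a_i,b_i)$ with all
$(a_i,b_i)\in\psi$. Choose a closed $Z$ such that $T(Z)$ contains all
these words. Put $f=\langle Z,0,d,\bar b\rangle$ and $W=Z\cup\{f\}$.
For each prime ideal $P$ of $S_W$,
\[
h_P(f(\bar b))=h_P(d)\qquad\text{and}\qquad
h_P(c\vee f(\bar a))=h_P(f(\bar a)).
\]
The first equality holds by definition. The second is clear if
$h_P(\bar a)\neq h_P(\bar b)$, since both sides are then $\infty$.
Otherwise all $\delta(a_i,b_i)$ lie in $P$, hence so does
$\delta(c,d)$, and $h_P(c)=h_P(d)=h_P(f(\bar a))$.

So both equalities hold modulo $\theta(\{0\})$. Modulo $\psi$, we get
\[
d\equiv f(\bar b)\equiv f(\bar a)\equiv c\vee f(\bar a)\equiv c\vee d.
\]
By symmetry $c\equiv c\vee d$, so $(c,d)\in\psi$.
\end{proof}

Every distributive algebraic lattice has the form $\Id S$. Passing to
$T/\theta(\{0\})$, we obtain our third theorem.

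\begin{theorem}\label{T:Pos}
Every distributive algebraic lattice is isomorphic to the congruence
lattice of an algebra one of whose basic operations is a semilattice
operation.\qed
\end{theorem}

\begin{remark}
In particular, the hypothesis that the semilattice has a largest
element cannot be removed from the theorem of \cite{We07}.
\end{remark}

\section{Consequences for Maltsev conditions}

We begin with free lattices.

\begin{corollary}\label{C:Free}
Let $F$ be a free, or free bounded, lattice with at least $\aleph_2$
generators in a non-distributive variety $\V$. A set $\Sigma$ of linear
identities is realized in some algebra $A$ with $\Con A\cong\Con F$ if
and only if it is realized in the two-element lattice. In particular,
no such $A$ belongs to a congruence $n$-permutable variety, for any
$n$.
\end{corollary}

\begin{proof}
The lattice $F$ maps onto $E_\V(\omega_2)$. So if $\Con A\cong\Con F$,
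then some quotient of $A$ has congruence lattice $\Con E_\V(\omega_2)$,
and Theorem~\ref{T:Free} applies.

Conversely, associate with each term $f$ of the two-element lattice the
lattice term $\bigvee_{f(\chi_U)=1}\bigwedge_{i\in U}x_i$. By
absorption, this assignment preserves linear identities in every
lattice. Thus $F$ itself realizes $\Sigma$ if the two-element lattice
does.

By Hagemann and Mitschke \cite{HaMi}, a congruence $n$-permutable
variety has terms $p_0,\dots,p_n$ with $p_0(x,y,z)=x$, $p_n(x,y,z)=z$,
and $p_i(x,x,y)=p_{i+1}(x,y,y)$. In the two-element lattice these
identities would give $p_i(1,0,0)\leq p_{i+1}(1,0,0)$ for all $i<n$,
whence $1\leq0$.
\end{proof}

This dividing line is the one found by Valeriote and Willard \cite{VW}:
an idempotent variety is congruence $n$-permutable for some $n$ exactly
when it is not interpretable in distributive lattices.

For the next two corollaries we use two published facts. First, a
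variety that satisfies an idempotent Maltsev condition failing in
semilattices has a \emph{Hobby--McKenzie term}. This is an idempotent
term subject to finitely many linear identities that are not realized
in semilattices (\cite[Lemma~9.5]{HM}; see also
\cite[Section~2.4]{KK}). Second, a variety satisfies such a Maltsev
condition if and only if the congruence lattices of its members satisfy
a nontrivial lattice identity \cite{KK}.

\begin{corollary}\label{C:CD}
The distributive algebraic lattice $\Id D(\omega_2)$ has $\aleph_2$
compact elements, and it is not isomorphic to the congruence lattice of
any algebra in a variety with a nontrivial congruence identity. In
particular, it is not the congruence lattice of a majority algebra, nor
of any algebra in a congruence-distributive or congruence-modular
variety.
\end{corollary}

\begin{proof}
Combine the two facts above with Theorem~\ref{T:Neg}.
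\end{proof}

For majority algebras and congruence-distributive varieties, those two
facts are not needed. The majority identities and J\'onsson's
identities \cite{Jo} are linear, and they are not realized in the
two-element semilattice.

\begin{corollary}\label{C:Dich}
For an idempotent Maltsev condition $\mathcal{M}$, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] every distributive algebraic lattice is the congruence
lattice of an algebra in some variety satisfying $\mathcal{M}$;
\item[\rm(b)] $\Id D(\omega_2)$ is the congruence lattice of such an
algebra;
\item[\rm(c)] the variety of semilattices satisfies $\mathcal{M}$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (a) implies (b). Theorem~\ref{T:Neg} and the first fact above
show that (b) implies (c). Theorem~\ref{T:Pos} shows that (c) implies
(a).
\end{proof}

The cardinal $\aleph_2$ cannot be lowered in Corollaries~\ref{C:Free}
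and~\ref{C:CD}, because every distributive algebraic lattice with at
most $\aleph_1$ compact elements is the normal subgroup lattice of a
group \cite{RTW}.

In Corollary~\ref{C:Free}, $n$-permutability has to be required of a
variety rather than of the single algebra $A$. Indeed, by a theorem of
Gr\"atzer and Lampe (see \cite[Section~2]{RTW}), every modular
algebraic lattice is the congruence lattice of an algebra with
$3$-permutable congruences. Thus Corollary~\ref{C:Free} complements the
result of \cite{Pl08} on individual lattices with $n$-permutable
congruences, and does not contain it. We leave open whether $\Con F$
can be the congruence lattice of a majority algebra with $3$-permutable
congruences.

\end{document}
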